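\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{counterexample}[theorem]{Counterexample}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\title{On the subadditivity conjecture for Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We disprove, over every field, the conjecture of Avramov, Conca and Iyengar that the maximal shifts of a Koszul algebra satisfy $t_{a+b}\leq t_a+t_b$. For each fixed $b\geq1$, the difference $t_{a+b}-t_a-t_b$ is unbounded above, even among algebras with a quadratic Gr\"obner basis. For Cohen--Macaulay Koszul algebras we find the optimal constant: $t_{a+b}\leq t_a+t_b+1$ holds in every characteristic, and equality is attained for all $a,b\geq5$.
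\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field and let $R=S/I$ be a standard graded $K$-algebra, where $S$ is the polynomial ring on a basis of $R_1$. The \emph{maximal shifts} of $R$ are
\[t_i=t_i(R)=\max\{j:\ \Tor_i^S(R,K)_j\neq0\},\qquad 0\leq i\leq\pd_SR.\]
They trace the lower boundary of the Betti table of $R$. The subadditivity problem asks when
\[(*)\qquad t_{a+b}\leq t_a+t_b\qquad\text{for } a,b\geq1 \text{ with } a+b\leq\pd_SR;\]
see \cite{Mc} for a survey.

For monomial ideals the problem is solved. Herzog and Srinivasan \cite{HS} proved the case $b=1$, Abedelfatah and Nevo \cite{AN} proved the cases $b=2,3$ for edge ideals, and Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW} proved $(*)$ for all monomial ideals; further bounds appear in \cite{Ab}. Edge ideals define \emph{Koszul} algebras, that is, algebras over which $K$ has a linear resolution. The theorem of \cite{AN} is a special case of the following conjecture, which to our knowledge has remained open.

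\begin{conjecture}[Avramov--Conca--Iyengar {\cite[Conjecture 6.4]{ACI}}]\label{conj}
Every Koszul algebra satisfies $(*)$.
\end{conjecture}

We answer two questions about it: whether it holds, at least up to an additive constant, and what the best constant is for Cohen--Macaulay algebras.

(I) Counterexamples to $(*)$ that are not Koszul are known \cite{ACI,EHU}, including quadratic Gorenstein algebras \cite{MS}. We show that Conjecture~\ref{conj} fails for every $b$, and by an arbitrarily large amount. Recall that an algebra defined by a quadratic Gr\"obner basis is Koszul.

\begin{theorem}\label{thm:I}
Let $K$ be any field and let $b,N\geq1$. There are a $K$-algebra $R$ defined by a quadratic Gr\"obner basis and an integer $a\geq1$ such that $a+b\leq\pd_SR$ and
\[t_{a+b}\geq t_a+t_b+N.\]
\end{theorem}

In particular, there is no bound on $t_{a+1}-t_a$ for Koszul algebras. Also, the theorems of \cite{HS,AN,ABHMW} do not pass from a quadratic initial ideal to the ideal itself, for any $b$. The algebras in Theorem~\ref{thm:I} are large, so in Section~\ref{sec:fail} we first give a counterexample with $t_3=4$ and $t_6=9$, which can be checked in a few lines.

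(II) For Cohen--Macaulay Koszul algebras, Avramov, Conca and Iyengar \cite{ACI} proved $t_{a+b}\leq t_a+t_b+1$, and $(*)$ for $b=1$, provided that $\binom{a+b}{a}$ is invertible in $K$. We remove the hypothesis on the field and show that the extra $1$ is necessary.

\begin{theorem}\label{thm:II}
Let $K$ be any field.
\begin{enumerate}
\item Let $R$ be a Koszul $K$-algebra, let $1\leq a,b\leq\codim R$, and let $a+b\leq\pd_SR$. Then
\[t_{a+1}\leq t_a+2\qquad\text{and}\qquad t_{a+b}\leq t_a+t_b+1.\]
If $R$ is Cohen--Macaulay, this covers all pairs $(a,b)$ in $(*)$.
\item If $a,b\geq5$, or if $a=b\geq3$, then there is an Artinian Koszul $K$-algebra with $t_{a+b}=t_a+t_b+1$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:I}, the restriction $a,b\leq\codim R$ in (1) cannot be dropped. Theorem~\ref{thm:II} is proved in Section~\ref{sec:CM}.

\section{Preliminaries}

For a graded module $M$ over a standard graded polynomial ring $P$, put $\beta^P_{i,j}(M)=\dim_K\Tor_i^P(M,K)_j$. The \emph{$r$-strand} of $M$ consists of the spaces $\Tor^P_i(M,K)_{i+r}$, $i\geq0$. We compute them as Koszul homology, and write $H_i(V;M)$ for the Koszul homology of $M$ on a basis of a space of forms $V$. A Koszul algebra satisfies $t_i\leq2i$, by results of Backelin and Kempf; see \cite{ACI}. We write $[p]=\{1,\dots,p\}$.

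\begin{lemma}\label{lem:vars}
Let $S=P[z_1,\dots,z_c]$ be standard graded and let $M$ be a graded $S$-module.
\begin{enumerate}
\item If $\beta^P_{j,j+r}(M)=0$ for $i-c\leq j\leq i$, then $\beta^S_{i,i+r}(M)=0$.
\item If $\beta^P_{j,j+r-1}(M)=0$ for $i-c\leq j\leq i$, then $\beta^S_{i,i+r}(M)\geq\beta^P_{i,i+r}(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin one variable $z$ at a time and use the exact sequence
\begin{multline*}
\Tor^P_i(M,K)_{i+r-1}\xrightarrow{z}\Tor^P_i(M,K)_{i+r}\\
\to\Tor^{P[z]}_i(M,K)_{i+r}\to\Tor^P_{i-1}(M,K)_{i-1+r}.
\end{multline*}
This gives (1) by induction on $c$. For (2), apply (1) to see that the first term vanishes at every stage.
\end{proof}

Our examples are truncations of algebras that have generators of nonpositive degree. Let $B$ be a commutative $\mathbb Z$-graded $K$-algebra. Suppose we are given a finite set of homogeneous elements of degree $\leq1$, called \emph{atoms}, a partition of the atoms into \emph{classes}, and a symmetric relation of \emph{compatibility} between atoms. A monomial in the atoms is \emph{normal} if every two of its factors are compatible; a repeated atom must be compatible with itself. Assume that:
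\begin{itemize}
\item[(A1)] the normal monomials form a $K$-basis of $B$;
\item[(A2)] no atom of degree $\leq0$ is compatible with itself;
\item[(A3)] the product of two incompatible atoms is zero or an atom, and in the latter case all three atoms lie in one class.
\end{itemize}
Let $B^\circ$ be the span of those normal monomials in which the factors from each class, if there are any, have total degree at least $1$. The next lemma is in the spirit of the Gr\"obner bases for Veronese rings in \cite{ERT}.

\begin{lemma}\label{lem:trunc}
$B^\circ$ is a standard graded subalgebra of $B$, and it is defined by a quadratic Gr\"obner basis.
\end{lemma}

\begin{proof}
By (A3), a monomial in the atoms either vanishes or equals a normal monomial that involves the same classes, each with the same degree. Hence $B^\circ$ is a subalgebra.

Call the normal monomials of degree $1$ in $B^\circ$ \emph{letters}. Each letter involves a single class, and there are finitely many letters by (A2). A letter is \emph{simple} if it is an atom and \emph{composite} otherwise; a composite letter contains an atom of degree $\leq0$. Number the atoms of degree $1$ by distinct positive integers. A monomial in the letters is \emph{standard} if
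\begin{itemize}
\item[(i)] it is normal as a monomial in the atoms;
\item[(ii)] it has at most one composite letter from each class;
\item[(iii)] none of its simple letters has a smaller number than an atom of degree $1$ in its composite letter of the same class.
\end{itemize}
These are conditions on pairs of factors, so the nonstandard monomials span an ideal $J$ generated by quadratic monomials.

Every normal monomial in $B^\circ$ comes from exactly one standard monomial. Indeed, suppose that its factors of nonpositive degree in some class exist and have total degree $-k$. The composite letter of that class must consist of these factors and the $k+1$ factors of degree $1$ in that class with the smallest numbers. All remaining factors must be simple letters. Thus the standard monomials form a basis of $B^\circ$.

Compare monomials in the letters first by the number of atoms they contain, then by the number of composite letters, and then by the sum of the numbers of the atoms of degree $1$ inside composite letters. Refine this to a term order. A nonstandard quadratic monomial is, in $B^\circ$, either zero or equal to a standard one. That standard monomial is smaller: if (i), (ii) or (iii) is the first condition to fail, then the first, second or third quantity, respectively, drops and the earlier ones do not change. So $J$ is contained in the initial ideal of the defining ideal of $B^\circ$. The two have the same Hilbert function, and hence are equal.
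\end{proof}

\section{Failure of subadditivity}\label{sec:fail}

We start with the small examples. Like those of \cite{MS} they use idealizations, but here the adjoined modules are generated in degree $0$.

Fix integers $1\leq s_1\leq\dots\leq s_p$. Let $P_i=K[y_{i1},\dots,y_{is_i}]$. Let $M_i$ be the $P_i$-module with basis $g_{i1},\dots,g_{is_i}$ in degree $0$ and $f_i$ in degree $1$, where $y_{ij}g_{ij}=f_i$ and all other products of a variable and a basis element are zero. Let $P_i\ltimes M_i$ be the ring $P_i\oplus M_i$ with $M_i^2=0$, and put
\[B=\bigotimes_{i=1}^p(P_i\ltimes M_i),\qquad R(s_1,\dots,s_p)=K\oplus B_{\geq1}.\]

\begin{proposition}\label{prop:small}
The algebra $R=R(s_1,\dots,s_p)$ is defined by a quadratic Gr\"obner basis. Let $r\geq2$. The $r$-strand of $R$ is zero if $r>p$. If $r\leq p$, it begins in homological degree $s_1+\dots+s_r$, where the Koszul cycle
\[z_r=f_1\cdots f_r\otimes\bigwedge_{i\leq r,\ j\leq s_i}y_{ij}\]
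has nonzero homology class.
\end{proposition}

\begin{proof}
Take the $y_{ij}$, $g_{ij}$ and $f_i$ as atoms, all in one class. Two atoms are incompatible if they have the same index $i$ and at least one lies in $M_i$. Then (A1)--(A3) hold and $R=B^\circ$, so Lemma~\ref{lem:trunc} applies.

Over $P_i$, the module $P_i\oplus M_i$ has only a $0$-strand and a $1$-strand. The latter is spanned by the classes of $f_i\otimes y_J$, where $y_J=\bigwedge_{j\in J}y_{ij}$. If $k\notin J$, then this cycle is the boundary of $g_{ik}\otimes y_{ik}\wedge y_J$. So the $1$-strand is one-dimensional and lies in homological degree $s_i$. By the K\"unneth formula, the assertions about strands hold for $B$ over $P=\bigotimes P_i$.

Every element of $R_1=B_1$ is a $B_0$-linear combination of the $y_{ij}$. After a change of basis over $B_0$, the Koszul complex of $B$ on $R_1$ is therefore the Koszul complex on $P_1\otimes\dots\otimes P_p$'s variables tensored with an exterior algebra with zero differential. Thus
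\[\Tor^S(B,K)\cong\Tor^P(B,K)\otimes\textstyle\bigwedge K(-1)^{\dim S-\dim P},\]
and the assertions hold for $B$ over $S$. Finally, $B/R$ is concentrated in degree $0$, so it has only a $0$-strand. Hence $R\to B$ induces an isomorphism on $r$-strands for $r\geq2$.
\end{proof}

\begin{counterexample}
The Koszul algebra $R(2,2,2)$, which has $81$ generators, satisfies $t_3=4$ and $t_6=9$. Indeed, its $2$-strand begins in homological degree $4$, its $3$-strand begins in homological degree $6$, and there are no higher strands.
\end{counterexample}

For Theorem~\ref{thm:I} we construct an algebra whose Betti table over a polynomial subring $P$ has a long gap in its high strands, followed by an isolated nonzero entry. By Lemma~\ref{lem:vars}, this pattern persists over $S$ if the gap is longer than $\dim S-\dim P$. The gap will be exponential in a parameter $p$, while $\dim S-\dim P$ will be polynomial in $p$. We first set up the combinatorics.

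Fix $d\geq2$, put $q=d+1$, and let $p$ be a positive multiple of $q$. Let $C_1,\dots,C_p$ be disjoint sets of size $2d$, and put
\[C=C_1\sqcup\dots\sqcup C_p,\qquad U=C\times\{0,1\}^p.\]
A \emph{rule} of level $l\in[p]$ is a function $\{0,1\}^{l-1}\to\{0,1\}$ that depends on at most $2^d$ coordinates. Any $k$ points of a cube are distinguished by at most $k-1$ coordinates \cite{Bo}. Consequently,
\begin{equation}\label{eq:interp}
\text{any values prescribed at $\leq2^d$ points are taken by some rule.}
\end{equation}
A \emph{strategy} of level $l$ is a family $\psi=(\psi_c)_{c\in\dom\psi}$ of rules of level $l$, where $\dom\psi\subseteq C$ has at most $d$ elements. It \emph{allows} the point $(c,\epsilon)\in U$ if
\[c\notin\dom\psi\qquad\text{or}\qquad\epsilon_l=\psi_c(\epsilon_1,\dots,\epsilon_{l-1}).\]
Let $\Psi_l$ be the set of strategies of level $l$, and form the disjoint unions
\[X_l=C_l\sqcup\Psi_l,\qquad X=X_1\sqcup\dots\sqcup X_p.\]
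For fixed $d$, the size of $X$ is bounded by a polynomial in $p$.

For $F\subseteq X$ and $l\in[p]$, define
\[A_l(F)=\{(c,\epsilon)\in U:\ c\notin C_l\setminus F,\text{ and some }\psi\in F\cap\Psi_l\text{ allows }(c,\epsilon)\}.\]
This set depends only on $F\cap X_l$ and grows with $F$. For $L\subseteq[p]$ put $A_L(F)=\bigcap_{l\in L}A_l(F)$, with $A_\emptyset(F)=U$.

\begin{lemma}\label{lem:large}
If $L\neq[p]$ and $F$ meets $\Psi_l$ for every $l\in L$, then $|A_L(F)|\geq2^{p/2}$.
\end{lemma}

\begin{proof}
Choose a strategy in $F\cap\Psi_l$ for each $l\in L$, and choose $j\notin L$. The domains of these strategies have total size at most $dp$, so some $c\in C_j$ lies in at most $p/2$ of them. Now choose $\epsilon_1,\dots,\epsilon_p$ in turn so that all these strategies allow $(c,\epsilon)$. At least $p/2$ of the choices are free, and each resulting point lies in $A_L(F)$.
\end{proof}

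For $T\subseteq U$, let $\mathcal C_T$ be the family of all $F\subseteq X$ that meet every $\Psi_l$ and satisfy $A_{[p]}(F)\subseteq T$. It is the simplicial complex $\{F:A_{[p]}(F)\subseteq T\}$ with the subcomplex of sets missing some $\Psi_l$ removed. We write $H_i(\mathcal C_T)$ for the relative homology over $K$, indexed so that $F$ has degree $|F|-p$.

\begin{lemma}\label{lem:acyclic}
The homology of $\mathcal C_\emptyset$ is $K$, in degree $0$. If $T\neq\emptyset$, then $H_i(\mathcal C_T)=0$ for all $i<d$.
\end{lemma}

\begin{proof}
Consider the product of the full simplices on $\Psi_1,\dots,\Psi_p$. For $Z\subseteq C$, let $W_Z$ be its subcomplex of cells $\sigma_1\times\dots\times\sigma_p$ with $Z\cup\sigma_1\cup\dots\cup\sigma_p\in\mathcal C_T$. A vertex, that is, a choice of one strategy of each level, lies in $W_Z$ if and only if every point of $Z\times\{0,1\}^p$ allowed by all these strategies lies in $T$. A cell lies in $W_Z$ if and only if all its vertices do. Filtering by $|F\cap C|$ gives a spectral sequence of unreduced homology groups
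\[E^1_{k,i}=\bigoplus_{|Z|=k}H_i(W_Z)\ \Longrightarrow\ H_{k+i}(\mathcal C_T).\]

Let $C_T$ be the projection of $T$ to $C$. For each vertex and each $c\in C$, some point $(c,\epsilon)$ is allowed by all strategies of that vertex. Hence $W_Z$ is empty unless $Z\subseteq C_T$. Since $W_\emptyset$ is the whole product, the case $T=\emptyset$ follows.

Now let $T\neq\emptyset$. We claim:

\smallskip
$(**)$ If $Z\subseteq C_T$ and $|Z|\leq d$, then $W_Z$ has the homology of a point in degrees less than $d$.
\smallskip

Given $(**)$, we have $E^1_{k,i}=0$ for $i>0$ and $k+i<d$. For $k\leq d$, the row $E^1_{k,0}$ agrees with the augmented chain complex of the simplex on $C_T$, which is exact. So $E^2_{k,0}=0$ for $k<d$, and the lemma follows. We prove $(**)$ in two steps.

Step 1: reduction to strategies with domain $Z$. Let $\Psi'_l\subseteq\Psi_l$ be the set of these strategies. Let $W^{(l)}\subseteq W_Z$ consist of the cells with $\sigma_j\subseteq\Psi'_j$ for all $j\leq l$. Fix the factors $\sigma_j$, $j\neq l$, of a cell of $W^{(l-1)}$. The possible factors $\sigma_l$ are the nonempty subsets of a nonempty set $\Theta\subseteq\Psi_l$. In $W^{(l)}$ they are the nonempty subsets of $\Theta\cap\Psi'_l$.

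The set $\Theta\cap\Psi'_l$ is also nonempty. Indeed, take $\psi\in\Theta$, and take $\psi'\in\Psi'_l$ that agrees with $\psi$ on $Z\cap\dom\psi$. Every point of $Z\times\{0,1\}^p$ allowed by $\psi'$ is allowed by $\psi$, so $\psi'\in\Theta$. Filter both chain complexes by $\sum_{j\neq l}\dim\sigma_j$. On the graded pieces, $W^{(l)}\subseteq W^{(l-1)}$ is a direct sum of inclusions of nonempty simplices. It therefore induces an isomorphism in homology, and $H_*(W_Z)\cong H_*(W^{(p)})$.

Step 2: removal of the levels. Strategies in $\Psi'_1,\dots,\Psi'_l$ determine, for each $c\in Z$, a unique sequence $(c,\epsilon_1,\dots,\epsilon_l)$ that follows their rules. Let $V_l$ be the complex of cells $\sigma_1\times\dots\times\sigma_l$, with $\sigma_j\subseteq\Psi'_j$, such that each sequence determined by a vertex of the cell is an initial segment of a point of $T$. Then $V_p=W^{(p)}$, and $V_0$ is a point because $Z\subseteq C_T$.

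Over each cell in the image of the projection $V_l\to V_{l-1}$, the possible last factors form a full simplex. So $V_l$ has the homology of this image, by the filtration used in Step 1. A cell of $V_{l-1}$ of dimension at most $d$ has at most $2^d$ vertices. For each $c\in Z$ they determine at most $2^d$ sequences, and each sequence can be extended by one bit to an initial segment of a point of $T$. By \eqref{eq:interp}, a single strategy in $\Psi'_l$ makes all these extensions. Thus the image contains the $d$-skeleton of $V_{l-1}$. Hence $H_i(V_l)\cong H_i(V_{l-1})$ for $i<d$, which proves $(**)$.
\end{proof}

We now define the algebra. Start with the ring
\[K[x_v^{\pm1},\,y_u,\,e_l:\ v\in X,\ u\in U,\ l\in[p]]\big/(e_1^2,\dots,e_p^2),\]
where $\deg x_v=\deg y_u=1$ and $\deg e_l=2$. Its monomials are $e_Lx^\alpha y^\eta$, where $e_L=\prod_{l\in L}e_l$, $\alpha\in\mathbb Z^X$ and $\eta\in\mathbb N^U$. Let $\alpha^-\in\mathbb N^X$ be the negative part of $\alpha$. For $\gamma\in\mathbb N^X$, write $|\gamma|$ for the sum of its entries and $|\gamma|_l$ for the sum over $X_l$. Consider the conditions
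\begin{itemize}
\item[(B1)] $|\alpha^-|_l\leq q$ for $l\in L$, and $|\alpha^-|_l=0$ for $l\notin L$;
\item[(B2)] $\supp\alpha^-$ meets $\Psi_l$ for every $l\in L$, and $\supp\eta\subseteq A_L(\supp\alpha^-)$.
\end{itemize}
If a product of $e_Lx^\alpha y^\eta$ with a monomial satisfying (B1) is nonzero, then the exponents indexed by $X_l$, $l\in L$, do not decrease. Hence the monomials satisfying (B1) span a subalgebra, and those among them that violate (B2) span an ideal of it. Let $B$ be the quotient.

The atoms of $B$ are the $x_v$, the $y_u$, and the monomials $e_lx^{-\gamma}$, where $\gamma\in\mathbb N^{X_l}$, $|\gamma|\leq q$, and $\supp\gamma$ meets $\Psi_l$. All have degree at most $1$. Declare $e_lx^{-\gamma}$ to be incompatible with
\begin{itemize}
\item every atom $e_lx^{-\gamma'}$ with the same $l$;
\item every $x_v$ with $\gamma_v>0$;
\item every $y_u$ with $u\notin A_l(\supp\gamma)$.
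\end{itemize}
All other pairs are compatible. The product is zero in the first and third cases, and it is zero or an atom in the second.

Partition $[p]$ into \emph{blocks} of size $q$. For a block $G$, put $X_G=\bigcup_{l\in G}X_l$, and let the atoms $x_v$ and $e_lx^{-\gamma}$ with $v\in X_G$ and $l\in G$ form one class. The $y_u$ form one more class. Then (A1)--(A3) hold. By Lemma~\ref{lem:trunc}, the algebra
\[R=B^\circ\]
is defined by a quadratic Gr\"obner basis. It has a basis consisting of the monomials that satisfy (B1), (B2) and
\begin{itemize}
\item[(B3)] $2|L\cap G|+\sum_{v\in X_G}\alpha_v\geq1$ for every block $G$ that meets $L$.
\end{itemize}

\begin{proposition}\label{prop:gap}
Let $P=K[x_v,y_u:v\in X,\ u\in U]$ and $n=|U|+p$. If $i>|U|+|X|-2^{p/2}$ and $r>p-d$, then
\[\beta^P_{i,i+r}(R)=\begin{cases}1&\text{if }(i,r)=(n,p),\\0&\text{otherwise.}\end{cases}\]
\end{proposition}

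\begin{proof}
Step 1: elimination of the variables $y_u$. For $L\subseteq[p]$ and $T\subseteq U$, let $D_{L,T}$ be the $K[x]$-submodule of $R$ spanned by the basis monomials $e_Lx^\alpha$ with $A_L(\supp\alpha^-)\subseteq T$. As a $K[y]$-module, $R$ is the direct sum of the cyclic modules
\[K[y]\,e_Lx^\alpha\cong K[y]/(y_u:\ u\notin A_L(\supp\alpha^-)).\]
So its Koszul homology on the $y_u$ lies in squarefree $y$-degrees. In the degree with support $U\setminus T$, it is
$\bigoplus_LD_{L,T}\otimes\bigwedge_{u\notin T}y_u$, which lies in the single homological degree $|U|-|T|$. Therefore
\begin{equation}\label{eq:sum}
\beta^P_{i,i+r}(R)=\sum_{L,T}\beta^{K[x]}_{j,j+r}(D_{L,T}),\qquad\text{where } j=i-|U|+|T|.
\end{equation}
A nonzero term has $j\leq|X|$, and hence $|T|<2^{p/2}$. By Lemma~\ref{lem:large}, it has $L=[p]$. Fix $T$ and write $D=D_{[p],T}$ and $e=e_{[p]}$.

Step 2: removal of the truncations. Let $\widehat D$ be the $K[x]$-module with a basis consisting of all $ex^\alpha$ with $\alpha\in\mathbb Z^X$ and $\supp\alpha^-\in\mathcal C_T$. The variables act by multiplication, and a product outside this basis is zero. Then $D$ is the submodule given by (B1) and (B3). We claim that $D\to\widehat D$ induces an isomorphism on $r$-strands for $r>p-d$.

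Give both modules the ascending filtration by $|\alpha^-|$. The associated graded modules are direct sums of modules $D_\gamma\subseteq\widehat D_\gamma$, indexed by $\gamma=\alpha^-$. Put
\[Q_G=K[x_v:v\in X_G]/(x_v:\gamma_v>0),\qquad k_G=2q-\sum_{l\in G}|\gamma|_l.\]
Then $\widehat D_\gamma=\bigotimes_GQ_G(-k_G)$ has regularity $\sum_Gk_G=2p-|\gamma|$. Since $|\gamma|_l\geq1$ for all $l$, we have $k_G\leq q$ for all $G$.

If $|\gamma|_l>q$ for some $l$, then $D_\gamma=0$ and $\reg\widehat D_\gamma\leq p-q$. Otherwise
\[D_\gamma=\bigotimes_G\big(Q_G(-k_G)\big)_{\geq1},\qquad\reg D_\gamma\leq\sum_G\max(k_G,1).\]
In this case either $D_\gamma=\widehat D_\gamma$, or some $k_G\leq0$, and then $\reg\widehat D_\gamma\leq p-q$ and $\reg D_\gamma\leq p-q+1$. Thus $\reg(\widehat D_\gamma/D_\gamma)\leq p-q$ in all cases. As $\Tor$ commutes with direct limits, the $r$-strand of $\widehat D/D$ vanishes for $r>p-q$. The long exact sequence gives the claim, since $p-q+1=p-d$.

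Step 3: the Koszul homology of $\widehat D$. Use the $\mathbb Z^X$-grading by exponents of $x$. In a degree $\alpha$ with $\alpha_v\neq0$, the Koszul complex is the cone of multiplication by $x_v$. This map is bijective, because $\alpha_v-1$ and $\alpha_v$ are both negative or both nonnegative. So only the degree $\alpha=0$ contributes. There the Koszul complex has the basis
\[e\prod_{v\in F}x_v^{-1}\otimes\bigwedge_{v\in F}x_v,\qquad F\in\mathcal C_T,\]
and it is the relative chain complex of $\mathcal C_T$. Hence $\Tor^{K[x]}_j(\widehat D,K)\cong H_{j-p}(\mathcal C_T)$, concentrated in internal degree $2p$. This lies in a strand $r>p-d$ exactly when $j-p<d$. By Lemma~\ref{lem:acyclic}, the only possible nonzero term of \eqref{eq:sum} has $T=\emptyset$ and $j=r=p$, and it equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Take $d=N+b$, and put $m=\dim_KR_1-|U|$. A letter other than the $y_u$ contains at most $q$ atoms of the form $e_lx^{-\gamma}$, each of degree at least $2-q$. It therefore contains at most $q^2$ further atoms. The number of atoms other than the $y_u$ is bounded by a polynomial in $p$, so the same is true of $m$. Choose $p$ so large that
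\[2^{p/2}>2m+b.\]
We have $|X|\leq m$ and $\dim S-\dim P\leq m$, and Proposition~\ref{prop:gap} applies to every $i\geq n-b-m$.

Put $a=n-b\geq1$. Lemma~\ref{lem:vars}(1) gives $t_a\leq a+p-d$. Since $p-1>p-d$, Lemma~\ref{lem:vars}(2) gives $\beta^S_{n,n+p}(R)\neq0$. Thus $a+b\leq\pd_SR$ and $t_{a+b}\geq a+b+p$. As $t_b\leq2b$, we obtain
\[t_{a+b}-t_a-t_b\geq d-b=N.\qedhere\]
\end{proof}

\section{Application to Cohen--Macaulay algebras}\label{sec:CM}

This section contains the proof of Theorem~\ref{thm:II}. We begin with the upper bound, and then turn the algebras of Proposition~\ref{prop:small} into Artinian ones. Put
\[\rho_i(R)=\max\{t_j-j:\ 0\leq j\leq\min(i,\pd_SR)\}.\]
As in \cite{ACI}, we use the tensor square of the Koszul complex. The binomial coefficient in \cite{ACI} comes from a splitting map for Koszul cycles due to Bruns, Conca and R\"omer \cite{BCR2}; we replace that map by a Mayer--Vietoris argument.

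\begin{proposition}\label{prop:rho}
If $R$ is Koszul, then $\rho_{a+b+1}\leq\rho_a+\rho_b+1$ for all $a,b\geq0$.
\end{proposition}

\begin{proof}
Suppose not, and let $n\leq a+b+1$ be minimal with $r:=t_n-n>\rho_a+\rho_b+1$. Then $n>a$ and $n>b$, and the $r$-strand of $R$ vanishes in homological degrees less than $n$. Let $\mathcal K$ be the Koszul complex of $R$ on $R_1$, with exterior generators $\xi_i$. Let $z\in\mathcal K_n$ be a cycle of internal degree $n+r$ that is not a boundary.

The elements $w_i=1\otimes\xi_i-\xi_i\otimes1$ are cycles, and $\mathcal K\otimes_R\mathcal K=(\mathcal K\otimes1)\otimes_K\bigwedge(w_i)$ as complexes. In this decomposition,
\[1\otimes z=z\otimes1+\sum_{J\neq\emptyset}(z_J\otimes1)\,w_J,\]
where $z_J\in\mathcal K_{n-|J|}$ is a cycle of internal degree $n-|J|+r$. Each $z_J$ is thus a boundary. So $z\otimes1$ and $1\otimes z$ define the same nonzero class $\zeta\in H_n(\mathcal K\otimes_R\mathcal K)$.

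Enlarge $\mathcal K$ to a graded complex $\mathcal F$ with $H_i(\mathcal F)=0$ for $i>a$, by adding free $R$-summands in homological degrees $\geq a+2$. Then $H_i(\mathcal F)=H_i(\mathcal K)$ for $i\leq a$. Construct $\mathcal G$ in the same way for $b$. The cycle $z$ is a boundary in both, so $\zeta$ vanishes in $\mathcal F\otimes\mathcal K$ and in $\mathcal K\otimes\mathcal G$. These subcomplexes of $\mathcal F\otimes\mathcal G$ intersect in $\mathcal K\otimes\mathcal K$. By the Mayer--Vietoris sequence, their sum has nonzero $H_{n+1}$ in internal degree $n+r$. The quotient of $\mathcal F\otimes\mathcal G$ by this sum is $(\mathcal F/\mathcal K)\otimes(\mathcal G/\mathcal K)$, which vanishes in homological degrees less than $a+b+4$. As $a+b+4\geq n+3$, we get
\[H_{n+1}(\mathcal F\otimes_R\mathcal G)_{n+r}\neq0.\]

On the other hand, $\mathcal F\otimes_R\mathcal G$ is a derived tensor product. So its $H_{n+1}$ has a filtration by subquotients of
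\[\Tor^R_{n+1-i-j}\big(H_i(\mathcal K),H_j(\mathcal K)\big),\qquad i\leq a,\ j\leq b.\]
The modules $H_i(\mathcal K)$ are direct sums of shifted copies of $K$, and $R$ is Koszul. Hence these groups vanish in degrees greater than $n+1+\rho_a+\rho_b$. This gives $r\leq\rho_a+\rho_b+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}(1)]
For $i<\codim R$ we have $\Ext^i_S(R,S)=0$. So in the dual of the minimal resolution, no basis element in position $i$ is a cocycle, and this forces $t_i<t_{i+1}$. Hence $\rho_i=t_i-i$ for $i\leq\codim R$. Proposition~\ref{prop:rho} gives $\rho_{a+1}\leq\rho_a+1$ and $\rho_{a+b}\leq\rho_a+\rho_b+1$, which imply the two inequalities.
\end{proof}

For part (2) we need a vanishing lemma. It adapts the arguments of Green \cite{Gr} and of Bruns, Conca and R\"omer \cite{BCR} for Veronese rings.

\begin{lemma}\label{lem:green}
Let $S$ and $Q$ be standard graded polynomial rings with $\dim Q\geq2$. Let $m\geq1$ and $V=S_1\otimes Q_m$. Then $H_j(V;S\otimes Q)$ vanishes in bidegree $(g,h)$ whenever $g\geq j+1$ and $h\geq(j+1)m+j$.
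\end{lemma}

\begin{proof}
Let $\mathcal L$ be the Koszul complex of $Q$ on $Q_m$, and let $\mathcal L_{\leq k}$ be its subcomplex in homological degrees at most $k$. In multidegree $\gamma$ with respect to the variables of $S$, the Koszul complex on $V$ is the tensor product $\mathcal L^\gamma=\bigotimes_s\mathcal L_{\leq\gamma_s}$ over $Q$. We show that $H_j(\mathcal L^\gamma)_h=0$ by induction on $g=|\gamma|$.

The sheafification of $\mathcal L$ on $\operatorname{Proj}Q$ is exact. Its sheaves of cycles $\mathcal Z_k$ are vector bundles, with $\mathcal Z_0=\mathcal O$ and exact sequences
\[0\to\mathcal Z_{k+1}\to\textstyle\bigwedge^{k+1}Q_m\otimes\mathcal O(-(k+1)m)\to\mathcal Z_k\to0.\]
We claim that $\mathcal Z_k$ is $k(m+1)$-regular. If this holds for $k$, then the $k$-cycles of degree $k(m+1)+m$ are sums of multiples of cycles by elements of $Q_m$, and so they are boundaries. This gives the required vanishing of $H^1$ for $\mathcal Z_{k+1}$. The vanishing of its higher cohomology follows directly from the sequence.

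Suppose $g=j+1$. The sheafification of $\mathcal L^\gamma$ has homology only in its top degree $g$, where it is $\mathcal E=\bigotimes_s\mathcal Z_{\gamma_s}$. Therefore $H_j(\mathcal L^\gamma)_h$ embeds in $H^1(\mathcal E(h))$. Regularity is subadditive on tensor products of vector bundles on projective space; see \cite[Proposition 1.8.9]{La}, whose proof works over any field. So $\mathcal E$ is $g(m+1)$-regular, and $H^1(\mathcal E(h))=0$ for $h\geq g(m+1)-1=(j+1)m+j$.

Suppose $g\geq j+2$, and choose $s$ with $k=\gamma_s\geq1$. Let $\gamma'$ and $\gamma''$ be obtained from $\gamma$ by replacing this entry with $k-1$ and $0$, respectively. Then $\mathcal L^\gamma/\mathcal L^{\gamma'}$ is a direct sum of copies of $\mathcal L^{\gamma''}$, shifted by $k$ in homological degree and by $km$ in internal degree. Both $H_j(\mathcal L^{\gamma'})_h$ and $H_{j-k}(\mathcal L^{\gamma''})_{h-km}$ vanish by induction, the second trivially if $k>j$.
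\end{proof}

\begin{proposition}\label{prop:artin}
Let $R=R(s_1,\dots,s_p)$ with $p\geq2$, and let $n=s_1+\dots+s_p$. There is an Artinian Koszul algebra $R'$ with $t_n(R')\geq n+p$ and
\[\rho_j(R')\leq\max(1,\rho_j(R))\qquad\text{for all }j\leq n.\]
\end{proposition}

\begin{proof}
Let $Q=K[u_1,\dots,u_{n(n+p)}]$, let $\Lambda$ be its quotient by the squares of the variables, and put
\[R'=\bigoplus_{k\geq0}R_k\otimes\Lambda_{kn}.\]
This algebra is Artinian. It is Koszul because Veronese subrings and Segre products of Koszul algebras are Koszul \cite{BF}.

Let $j\leq n$ and $r>\max(1,\rho_j(R))$, and put $V=S_1\otimes Q_n$. The kernel of $V\to R'_1$ annihilates $R\otimes\Lambda$. So $H_j(R'_1;R')_{j+r}$ is a direct summand of the part of $H_j(V;R\otimes\Lambda)$ of bidegree $(j+r,(j+r)n)$. For $i\leq j$, the $i$-th module in the minimal resolution of $R\otimes\Lambda$ over $S\otimes Q$ has generators of bidegrees $(e,e')$ with $e\leq i+\rho_j(R)$ and $e'\leq2i$. Such a generator contributes at most
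\[H_{j-i}(V;S\otimes Q)_{(j+r-e,\ (j+r)n-e')}.\]
We have $j+r-e\geq j-i+1$. Since $r,n\geq2$, we also have
\[(j+r)n-e'\geq(j-i+1)n+n\geq(j-i+1)n+(j-i).\]
All contributions vanish by Lemma~\ref{lem:green}. This proves the bound on $\rho_j(R')$.

Now write the socle generator $u$ of $\Lambda$ as a product $c_0c_1\cdots c_n$ of monomials, with $\deg c_0=pn$ and $\deg c_k=n$ for $k\geq1$. Rename the $y_{ij}$ as $y_1,\dots,y_n$, and put $f=f_1\cdots f_p$. Since $y_kf=0$ for all $k$,
\[z'=(f\otimes c_0)\otimes\bigwedge_{k=1}^n(y_k\otimes c_k)\]
is a Koszul cycle of $R'$ of internal degree $n+p$. In this internal degree, multiplying together all factors from $\Lambda$ defines a chain map from the Koszul complex of $R'$ to the Koszul complex of $R$ tensored with $Ku$. It sends $z'$ to $z_p\otimes u$, which is not a boundary by Proposition~\ref{prop:small}. Hence $z'$ is not a boundary, and $t_n(R')\geq n+p$.
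\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}(2)]
We may assume $a\geq b$. Let $k$ be the least integer with $a+1\leq k(b-1)$. Then $k\geq2$, and $k=2$ if $a=b\geq3$. Write $a+1=s_1+\dots+s_k$, where $s_1\leq\dots\leq s_k\leq b-1$ and the parts differ by at most $1$.

We check that $s_1+s_2>b$. This is clear for $k=2$. For $k\geq3$ we have $b\geq5$, and the numbers $b-1-s_i$ have sum at most $b-2$. If their sum equals $b-2\geq3$, then at least three of them are positive. In either case the first two have sum less than $b-2$, as required.

Put $s_{k+1}=b-1$, so that $s_1+\dots+s_{k+1}=a+b$. By Proposition~\ref{prop:small}, the algebra $R(s_1,\dots,s_{k+1})$ has $\rho_b\leq1$ and $\rho_a\leq k-1$. The algebra $R'$ of Proposition~\ref{prop:artin} therefore satisfies
\[t_b\leq b+1,\qquad t_a\leq a+k-1,\qquad t_{a+b}\geq a+b+k+1.\]
Thus $t_{a+b}\geq t_a+t_b+1$, and equality holds by part (1).
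\end{proof}

We have not classified the remaining pairs $(a,b)$, all with $\min(a,b)\leq4$, for which equality can occur in the Cohen--Macaulay case. Our constructions also leave the following question open.

\begin{problem}
Does $(*)$ hold for Koszul domains, or for Gorenstein Koszul algebras?
\end{problem}

\end{document}
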